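\documentclass[11pt,a4paper,oneside]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\bm{e}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{Super Stability and the Colin de Verdi\`ere Number $\nu$:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oba and Tanigawa proved that the largest dimension in which a connected multigraph can be realized as a super stable tensegrity is one less than its Colin de Verdi\`ere number $\nu$.
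We give a short, self-contained proof by linear algebra.
An explicit congruence, which changes three entries at a time, gives an optimal matrix for $\nu$ a kernel vector with no zero entry, and a diagonal scaling then turns it into a stress matrix.
The proof uses no transversality argument, no coning, and no minor monotonicity.
\end{abstract}

\section{Introduction}\label{sec:intro}

Tensegrities are structures whose joints are held together by cables and kept apart by struts.
In the model of Oba and Tanigawa~\cite{OT}, a {\em tensegrity} is a triple $(G,\sigma,p)$.
Here $G$ is a loopless multigraph, $\sigma:E(G)\to\{+1,-1\}$ marks each edge as a cable $(+1)$ or a strut $(-1)$, and $p$ maps the vertices, not necessarily injectively, to points of a Euclidean space.
We call it a {\em realization} of $G$, and its {\em dimension} is that of the affine span of the points.

Connelly~\cite{C82} found a sufficient condition, known as {\em super stability}, for the cables and struts to determine $p$ up to congruence.
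The {\em super stability number} $\lambda(G)$ of a connected multigraph is the largest dimension of a super stable realization of $G$.
For a disconnected multigraph it is the maximum of $\lambda$ over the components.
The main result of~\cite{OT} identifies $\lambda$ with the spectral parameter $\nu$ of Colin de Verdi\`ere~\cite{C98}, up to a shift.
Our purpose is to give a simpler proof of this result.

\begin{theorem}[Oba and Tanigawa~\cite{OT}]\label{thm:main}
Every multigraph $G$ satisfies $\lambda(G)=\nu(G)-1$.
Moreover, if $G$ is connected and $d\geq 0$, then $G$ has a $d$-dimensional super stable realization if and only if $d\leq\nu(G)-1$.
\end{theorem}

As in~\cite{OT}, this allows van der Holst's description of the multigraphs with $\nu\leq 3$ to be read as a statement about tensegrities.
Let $\cF$ consist of $K_5$ and the six multigraphs that arise from the cube $Q_3$ by zero or more Y-$\Delta$ operations, with parallel edges retained.
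These are the seven multigraphs drawn in \cite[Figure~2]{OT}.

\begin{corollary}[\cite{OT}]\label{cor:three}
A multigraph has a minor in $\cF$ if and only if one of its components has a three-dimensional super stable realization.
\end{corollary}

The difficult inequality is $\lambda(G)\geq\nu(G)-1$, and the proof in~\cite{OT} reaches it as follows.
An optimal matrix for $\nu(G)$ gives a super stable realization of the cone over $G$.
After the vertices lying at the apex are deleted, the slicing theorem of Connelly, Gortler, and Theran~\cite{CGT} yields a realization of an induced subgraph of $G$.
The deleted vertices are then restored by the minor monotonicity of $\lambda$.
Proving that monotonicity is the longest part of the argument.
It requires separate constructions for edge addition and vertex splitting, both based on transversality and the inverse function theorem.

We work with $G$ itself throughout.
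A matrix with a nowhere-zero kernel vector becomes a weighted Laplacian after a diagonal scaling, so it is enough to find an optimal matrix that has such a vector.
The new step is that a zero entry of a kernel vector can be removed by the explicit congruence (\ref{eq:congruence}) below, which respects the zero pattern of $G$.

The other ingredients are known, and we include their short proofs.
The equivalence between the conic condition and the Strong Arnold Property is due to Alfakih~\cite[Corollary~2]{A17}; see also \cite[Section~5]{CGT} and the earlier work of Laurent and Varvitsiotis~\cite{LV}.
The diagonal scaling is the matrix form of the sliding operation in~\cite{CGT}, where it is traced to Lov\'asz~\cite{L01}.
The further results of~\cite{OT} on injective realizations and on realizable dimension are not treated here.

\medskip

Section~\ref{sec:def} recalls the definitions and compares the two non-degeneracy conditions.
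Section~\ref{sec:construction} contains the congruence argument.
Theorem~\ref{thm:main} and Corollary~\ref{cor:three} are deduced in Section~\ref{sec:characterization}.

\medskip

From now on $G=(V,E)$ is a multigraph on $V=\{1,\dots,n\}$ with $n\geq1$.
We write $\cS^n$ for the space of real symmetric $n\times n$ matrices, $\e_i$ for the $i$th unit vector, $\mathbf{1}$ for the all-one vector, and $\supp x$ for $\{i:x_i\neq0\}$.
The {\em nullity} of a matrix $A$ is $\dim\ker A$, and $A\succeq0$ means that $A$ is positive semidefinite.

\section{Super Stability and the Strong Arnold Property}\label{sec:def}

\subsection{Super stable tensegrities}

Consider a $d$-dimensional tensegrity $(G,\sigma,p)$, and identify the affine span of its points with $\R^d$.
Let $\hat P$ be the $(d+1)\times n$ matrix with columns $\hat p(i)=\binom{p(i)}{1}$.
It has rank $d+1$, and its row space consists of the vectors $(f(p(i)))_{i\in V}$ with $f:\R^d\to\R$ affine.

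The {\em Laplacian} of a weight $\omega:E\to\R$ is
\[
L_{G,\omega}=\sum_{e=ij\in E}\omega(e)(\e_i-\e_j)(\e_i-\e_j)^\top .
\]
The weight is an {\em equilibrium stress} if $\hat P L_{G,\omega}=0$, that is, if the forces $\omega(e)(p(j)-p(i))$ along the edges $e=ij$ at each vertex $i$ sum to zero.
The tensegrity is {\em super stable} if it satisfies both of the following.
\begin{description}
\item[Stress condition.] There is an equilibrium stress $\omega$, with $\sigma(e)\omega(e)>0$ for all $e\in E$, such that $L_{G,\omega}\succeq0$ and $L_{G,\omega}$ has nullity $d+1$.
\item[Conic condition.] If $S\in\cS^d$ and $(p(i)-p(j))^\top S(p(i)-p(j))=0$ for all $ij\in E$, then $S=0$.
\end{description}
Note that $\omega$ is an equilibrium stress whose Laplacian has nullity $d+1$ exactly when $\ker L_{G,\omega}$ is the row space of $\hat P$.

\subsection{The parameter $\nu$}

Let $\cA^*(G)$ be the set of $A\in\cS^n$ such that, for $i\neq j$, we have $A[i,j]=0$ if $i$ and $j$ are non-adjacent, and $A[i,j]\neq0$ if they are joined by exactly one edge.
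The other entries are unrestricted.
Every real number is a sum of $m$ nonzero reals for any $m\geq 2$, and a matrix with zero row sums is determined by its off-diagonal entries.
Hence
\begin{equation}\label{eq:laplacians}
\{L\in\cA^*(G): L\mathbf{1}=0\}=\{L_{G,\omega}: \omega(e)\neq0\text{ for all }e\in E\}.
\end{equation}
Let
\[
\cN(G)=\{X\in\cS^n: X[i,j]=0\text{ whenever }i=j\text{ or }ij\in E\}.
\]
A matrix $A\in\cA^*(G)$ has the {\em Strong Arnold Property (SAP)} if the linear map $X\mapsto AX$ is injective on $\cN(G)$.
We call $A$ {\em admissible} if $A\in\cA^*(G)$, $A\succeq0$, and $A$ has the SAP.
The {\em Colin de Verdi\`ere number} $\nu(G)$ is the largest nullity of an admissible matrix~\cite{C98,H96}.

Two facts about $A,B\in\cA^*(G)$ are immediate from the definition.
\begin{description}
\item[(S1)] If $A$ has the SAP and $B$ is close enough to $A$, then $B$ has the SAP, since injectivity of a linear map is an open condition.
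\item[(S2)] If $A$ has the SAP and $\ker B\subseteq\ker A$, then $B$ has the SAP, since $BX=0$ implies $AX=0$.
\end{description}
The next fact is also standard; see, e.g.,~\cite{AHLH}.

\begin{proposition}\label{prop:components}
$\nu(G)$ is the maximum of $\nu(H)$ over the components $H$ of $G$.
\end{proposition}
\begin{proof}
An admissible matrix is block diagonal, with one block for each component.
Each block is admissible, as one sees by padding $X$ with zeros.
If two blocks were singular, there would be nonzero kernel vectors $x,y$ supported on different components, and $X=xy^\top+yx^\top$ would violate the SAP.
Hence $\nu(G)\leq\max_H\nu(H)$.

Conversely, extend an admissible matrix of a component $H$ to $A\in\cA^*(G)$ by positive definite blocks.
If $X\in\cN(G)$ and $AX=0$, then the rows of $X$ outside $V(H)$ vanish, and by symmetry so do the columns.
The SAP for $H$ now gives $X=0$.
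So $A$ is admissible and $\nu(G)\geq\nu(H)$.
\end{proof}

\subsection{Spectral form of the conic condition}

The following is Alfakih's equivalence.
The first half of our proof is a condensed matrix version of the argument in \cite[Section~2]{CGT}.

\begin{proposition}[\cite{A17}]\label{prop:conic}
Let $p:V\to\R^d$ affinely span $\R^d$, and let $L\in\cA^*(G)$ be a matrix whose kernel is the row space of $\hat P$.
Then $L$ has the SAP if and only if $(G,p)$ satisfies the conic condition.
\end{proposition}
\begin{proof}
For $S\in\cS^d$ define $X_S\in\cS^n$ by
\[
X_S[i,j]=(p(i)-p(j))^\top S(p(i)-p(j)).
\]
The conic condition says that $X_S\in\cN(G)$ only if $S=0$.

Suppose that $L$ has the SAP, and let $X_S\in\cN(G)$.
For fixed $j$ and $l$, the difference $X_S[i,j]-X_S[i,l]$ is an affine function of $p(i)$.
So any two columns of $X_S$ differ by a vector in $\ker L$, and each row of $LX_S$ is constant.
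The diagonal of $LX_S$ is zero, because $L[i,j]X_S[j,i]=0$ for all $i,j$.
Thus $LX_S=0$, and the SAP gives $X_S=0$.
It follows that
\[
2(p(i)-p(1))^\top S(p(j)-p(1))=X_S[i,1]+X_S[j,1]-X_S[i,j]=0\qquad(i,j\in V).
\]
Since the vectors $p(i)-p(1)$ span $\R^d$, we get $S=0$.

Now assume the conic condition, and let $X\in\cN(G)$ satisfy $LX=0$.
The rows and columns of $X$ lie in the row space of $\hat P$, so $X=\hat P^\top M\hat P$ for some $M\in\cS^{d+1}$.
(Take $M=R^\top XR$, where $\hat PR=I$.)
Let $S$ be the upper left $d\times d$ block of $M$.
The last entry of $\hat p(i)-\hat p(j)$ is zero, so for all $i,j\in V$,
\[
X_S[i,j]=(\hat p(i)-\hat p(j))^\top M(\hat p(i)-\hat p(j))=X[i,i]+X[j,j]-2X[i,j]=-2X[i,j].
\]
Hence $X_S=-2X\in\cN(G)$, which forces $S=0$ and then $X=0$.
\end{proof}

\section{Constructing Admissible Laplacians}\label{sec:construction}

The lemma below is the heart of the proof.
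Its two cases for the vector $y$ correspond to what are called downer and neutral vertices in the inverse eigenvalue problem; see, e.g.,~\cite{ACF}.

\begin{lemma}\label{lem:key}
Let $G$ be connected and $k\geq1$.
If $G$ has an admissible matrix of nullity $k$, then it has an admissible matrix $L$ of nullity $k$ with $L\mathbf{1}=0$.
\end{lemma}
\begin{proof}
Choose an admissible matrix $A$ of nullity $k$ and a vector $x\in\ker A$ so that $|\supp x|$ is as large as possible.
Since $k\geq1$, we have $x\neq0$.
We claim that $\supp x=V$.
Suppose not.
As $G$ is connected, there is an edge $ij$ with $x_i=0$ and $x_j\neq0$.

We first find $y\in\R^n$ and $c\in\R$ with
\begin{equation}\label{eq:y}
Ay=c\,\e_i\qquad\text{and}\qquad y_i\neq0.
\end{equation}
If some $y\in\ker A$ has $y_i\neq0$, take this $y$ and $c=0$.
Otherwise $\e_i$ is orthogonal to $\ker A$, so $Ay=\e_i$ for some $y$.
Then $y_i=y^\top Ay>0$, because $A\succeq0$ and $Ay\neq0$.

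For a sufficiently small $s\neq0$, the vector $x'=x+sy$ is nonzero on $\supp x\cup\{i\}$.
Put
\[
t=s/x'_j,\qquad T=I-t\,y\e_j^\top,\qquad A'=T^\top AT.
\]
Then $Tx'=x'-sy=x$, and hence $A'x'=0$.
By (\ref{eq:y}),
\begin{equation}\label{eq:congruence}
A'=A-ct\,(\e_i\e_j^\top+\e_j\e_i^\top)+c\,t^2y_i\,\e_j\e_j^\top .
\end{equation}
Since $x_j\neq0$, we have $t\to0$ as $s\to0$.
So the following hold when $s$ is small enough.
\begin{itemize}
\item $T$ is invertible, so $A'\succeq0$ and $A'$ has nullity $k$.
\item $A'\in\cA^*(G)$. Indeed, by (\ref{eq:congruence}) the only off-diagonal entries that change belong to the edge $ij$, and a nonzero entry stays nonzero.
\item $A'$ has the SAP, by (S1).
\end{itemize}
The pair $(A',x')$ contradicts the choice of $(A,x)$, and the claim follows.

Thus $D=\diag(x)$ is invertible.
The matrix $L=DAD$ is positive semidefinite, has nullity $k$, has the same zero pattern as $A$, and satisfies $L\mathbf{1}=DAx=0$.
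If $X\in\cN(G)$ and $LX=0$, then $DXD\in\cN(G)$ and $A(DXD)=0$, so $X=0$.
Hence $L$ is admissible.
\end{proof}

\noindent
{\bf Example (Triangle with a pendant vertex).}
Let $G$ have two parallel edges on each of the pairs $12$, $13$, $23$, $34$.
The matrix $A=\e_4\e_4^\top$ is admissible and has nullity three.
Every vector in its kernel vanishes at vertex $4$, so no diagonal scaling makes $A$ a Laplacian.
With $x=(1,1,1,0)^\top$, $i=4$, $j=3$ and $y=\e_4$, the proof gives
\[
x'=(1,1,1,s)^\top,\qquad A'=(\e_4-s\e_3)(\e_4-s\e_3)^\top,\qquad L=s^2(\e_4-\e_3)(\e_4-\e_3)^\top .
\]
The corresponding tensegrity is a planar triangle with $p(4)=p(3)$.

\section{Multigraphs with Super Stable Realizations}\label{sec:characterization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume first that $G$ is connected, and let $d\geq0$.

Suppose that $G$ has a $d$-dimensional super stable realization, with stress $\omega$.
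Then $L_{G,\omega}$ is positive semidefinite of nullity $d+1$.
It lies in $\cA^*(G)$ by (\ref{eq:laplacians}), and it has the SAP by Proposition~\ref{prop:conic}.
Hence $\nu(G)\geq d+1$.

Conversely, suppose that there is an admissible matrix $A$ of nullity at least $d+1$.
If the nullity exceeds $d+1$, choose a vertex $i$ at which some kernel vector is nonzero, and replace $A$ with $A+\e_i\e_i^\top$.
The kernel shrinks to $\{z\in\ker A:z_i=0\}$, so the nullity drops by one, and the new matrix is admissible by (S2).
We may therefore assume that the nullity is exactly $d+1$.

Lemma~\ref{lem:key} now provides an admissible matrix $L$ of nullity $d+1$ with $L\mathbf{1}=0$.
By (\ref{eq:laplacians}), $L=L_{G,\omega}$ for a nowhere-zero weight $\omega$.
Let $\sigma(e)$ be the sign of $\omega(e)$.
Extend $\mathbf{1}$ to a basis of $\ker L$, and use the other $d$ basis vectors as the coordinates of a map $p:V\to\R^d$.
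The rows of $\hat P$ then form a basis of $\ker L$, so $(G,\sigma,p)$ is $d$-dimensional and satisfies the stress condition.
It satisfies the conic condition by Proposition~\ref{prop:conic}.
This proves the second assertion of the theorem.

Taking $\omega\equiv1$ and placing all vertices at one point gives a zero-dimensional super stable realization of $G$.
So $\lambda(G)$ is well defined, and it equals $\nu(G)-1$.
For disconnected $G$, the equality follows from the definition of $\lambda$ and Proposition~\ref{prop:components}.
\end{proof}

The corollary needs one outside result, which is the same one that is used for this purpose in~\cite{OT}.

\begin{theorem}[van der Holst~\cite{H02a,H02b}]\label{thm:holst}
A multigraph $G$ satisfies $\nu(G)\leq3$ if and only if it has no minor in $\cF$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
By Theorem~\ref{thm:holst} and Proposition~\ref{prop:components}, $G$ has a minor in $\cF$ if and only if $\nu(H)\geq4$ for some component $H$.
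By Theorem~\ref{thm:main}, $\nu(H)\geq 4$ holds exactly when $H$ has a three-dimensional super stable realization.
\end{proof}

The passage to components in Corollary~\ref{cor:three} is necessary.
A Laplacian of a disconnected multigraph has at least two singular blocks and so fails the SAP.
By Proposition~\ref{prop:conic}, such a multigraph has no super stable realization.

Finally, since $\nu$ is minor monotone~\cite{C98,H96}, Theorem~\ref{thm:main} shows that $\lambda$ is minor monotone too.
Thus the main ingredient of the original proof is recovered as a consequence.

\end{document}
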